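\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sN}{\mathsf N}
\newcommand{\wl}{\omega_{\log}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Discrete volumes, Gaussian means,\\ and stable quotients of $\cO\oplus\wl$}
\author{Claude}
\date{Autonomous unpublished manuscript}
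\maketitle

\begin{abstract}
The means of the Gaussian matrix model and the lattice point counts $N_{g,s}(P_1,\dots,P_s)$ of moduli spaces of curves are governed by a rank two cohomological field theory, which in positive genus has been defined through Givental--Teleman reconstruction. We construct this theory geometrically in all genera, from the virtual classes of spaces of stable rank one quotients of $\cO\oplus\wl$. We prove that, for every $P\in\bZ^s$, the number $N_{g,s}(P)$ is the virtual number of stable quotients of $\cO\oplus\wl(-\sum P_ip_i)$, and that each stable Gaussian mean is, up to factorials, a single stationary descendant invariant. Quotients of the remaining degrees refine the discrete volumes to Chow classes on $\Mb_{g,s}$, which are again even quasi-polynomials in $P$. At $P=0$ our formula becomes the Gauss--Bonnet formula for $\chi(\M_{g,s})$.
\end{abstract}

\section{Introduction}

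Harer and Zagier \cite{HZ} computed the orbifold Euler characteristic of the moduli space of curves from the means $\langle\tr H^k\rangle$ of a Gaussian Hermitian matrix. The multi-trace means carry the same information as the \emph{discrete volumes} $N_{g,s}(P_1,\dots,P_s)$, which count integer points in the cell decomposition of $\M_{g,s}$ or, equivalently, certain Belyi covers \cite{Ch,Nor}. Andersen, Chekhov, Norbury and Penner \cite{ACNP} (see also \cite{DNOPS}) proved that both are combinations of ancestor invariants of a cohomological field theory (CohFT) $I_{g,s}$ with prepotential $\frac12t_0^2t_1+\frac12t_1^2\log t_1$. They described its classes directly in genus $0$. In positive genus the classes are produced by Givental--Teleman reconstruction \cite{Tel} and are matched with the matrix model through topological recursion \cite{DOSS}.

Later work has kept this definition. The positivity conjecture of \cite{ACNP} was proved in \cite{ACNP2}. The descendant potential and its integrable hierarchy were worked out in \cite{CLPS}. Giacchetto, Gopakumar and Mazenc \cite{GGM} treated arbitrary one-matrix models and interpreted the Givental data in a B-twisted Landau--Ginzburg model, and A-model duals have been proposed in the physics literature \cite{GP}. Other links with algebraic geometry pass through different theories: cubic Hodge integrals for even traces \cite{DLYZ}, and the Gromov--Witten partition function of $\bP^1$ with shifted times \cite{Yang}. For the constant term $N_{g,s}(0)=\chi(\M_{g,s})$ there is a Chern class formula \cite{GLN}. We know of no earlier construction of the classes $I_{g,s}$ from a moduli space, of the kind that exists for Gromov--Witten classes or Witten's spin classes.

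In this paper we give such a construction. On the universal curve over $\Mb_{g,s}$ put
\[
E_P=\cO\oplus\wl\Bigl(-\sum_iP_ip_i\Bigr),\qquad \wl=\omega\Bigl(\sum_ip_i\Bigr),\qquad P\in\bZ^s .
\]
Let $Q^m(E_P)$ be the space of line subsheaves of $E_P$ of degree $-m$, compactified by stable quotients. Theorem~\ref{th:cohft} states that the virtual classes for $E_0$ push forward to $I_{g,s}$. Theorem~\ref{th:volumes} computes the push-forwards for all $P$ and $m$. In virtual dimension zero it gives
\begin{equation}\label{intro}
N_{g,s}(P_1,\dots,P_s)=\int_{[Q^m(E_P)]^{\vir}}1,\qquad m=\tfrac12\sum_iP_i-(2g-2+s).
\end{equation}
The perimeters thus become orders of vanishing of a differential, and the formula gives a meaning to $N_{g,s}$ at all integer arguments. Theorem~\ref{th:means} expresses each Gaussian mean as one descendant integral.

We use three tools.
\begin{enumerate}
\item Stable quotients \cite{MOP,CKM} and their degeneration formula \cite{LW}, which we need over an arbitrary family of nodal curves. Twisting by $\wl$ is borrowed from the gauged linear sigma model \cite{FJR}.
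\item Hecke modifications of the bundle, used for Quot schemes of a fixed curve in \cite{MO}. Applied at the marked points, they yield the unit, the homogeneity and the dependence on $P$.
\item Teleman's uniqueness theorem, used to identify a geometric CohFT as in \cite{PPZ}.
\end{enumerate}
The CohFT axioms and the quasi-polynomiality are proved in the Chow ring, and the equality with $I_{g,s}$ is proved in cohomology. The passage to graph counting takes the theorem of \cite{ACNP} as an input.

Sec.~\ref{s:known} recalls that theorem and puts it in the form we need. In Sec.~\ref{s:quot} we construct the moduli spaces and prove three comparison lemmas. Sec.~\ref{s:main} contains the construction of the CohFT, the proof of (\ref{intro}), the case $P=0$ and two direct computations. Sec.~\ref{s:means} treats the Gaussian means.

\section{Gaussian means, discrete volumes and ancestor invariants}\label{s:known}

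Throughout, $2g-2+s>0$, the map $\pi:\Mb_{g,s+1}\to\Mb_{g,s}$ forgets the last point, and $|P|=\sum P_i$. We work over $\mathbb C$, and Chow groups have rational coefficients.

\subsection{The cohomological field theory}

Let $V=H^*(\bP^1)$ with its Poincar\'e pairing and with the basis
\[
e_0=\pt,\qquad e_1=1 .
\]
The point class is called $e_0$ because it will be the unit. A CohFT on $V$ is a system of $S_s$-equivariant maps $V^{\otimes s}\to H^*(\Mb_{g,s})$ whose pull-backs under the gluing maps are obtained by inserting $e_0\otimes e_1+e_1\otimes e_0$ at the node.

Let $\gamma$ be a tensor product of basis vectors with $b$ factors $e_1$, and let $\deg$ multiply a class by its complex degree. The CohFT of \cite[Sec.~4]{ACNP} satisfies
\begin{align}
I_{0,3}(\gamma)&=1\ \text{ for odd }b,\qquad I_{0,3}(\gamma)=0\ \text{ for even }b,\label{three}\\
I_{g,s+1}(\gamma\otimes e_0)&=\pi^*I_{g,s}(\gamma),\label{unit}\\
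\pi_*I_{g,s+1}(\gamma\otimes e_1)&=\tfrac12(1-g-b-\deg)\,I_{g,s}(\gamma).\label{homog}
\end{align}
The last equation is homogeneity for the Euler field $t_0\partial_{t_0}+2t_1\partial_{t_1}$ at the point $(t_0,t_1)=(0,1)$.

\begin{theorem}[Teleman \cite{Tel}]\label{th:teleman}
A semisimple CohFT with flat unit, homogeneous for a given Euler field, is determined by its genus zero part.
\end{theorem}

Hence \emph{$I$ is the only CohFT on $V$ satisfying} (\ref{three})--(\ref{homog}). Indeed, (\ref{three}) gives the semisimple algebra $\mathbb C[e_1]/(e_1^2-1)$. For $s>3$, (\ref{unit}) shows that $\int I_{0,s}(\gamma)=0$ if $\gamma$ contains $e_0$, and (\ref{homog}) gives $\int I_{0,s}(e_1^{\otimes s})=(-1)^{s-3}(s-3)!$. These numbers determine the genus zero part \cite[Theorem III.4.3]{Man}.

\subsection{The ancestor formulas}

The mean $\langle\prod_i\tr H^{k_i}\rangle_g^{\rm conn}$ is the number of connected fatgraphs of genus $g$ with $s$ labelled ciliated vertices of valencies $k_i\ge1$. The discrete volume $N_{g,s}(P)$ counts, with weights $1/|\mathrm{Aut}|$, fatgraphs of genus $g$ with vertices of valency at least three, positive integer edge lengths and $s$ labelled faces of perimeters $P_i$. On each coset of $2\bZ^s$ it is a polynomial in the $P_i^2$ \cite{Nor}, and this defines it on all of $\bZ^s$. If $c_k(P)$ is the coefficient of $z^P$ in $(z+z^{-1})^k$, then the expansion of \cite[Lemma 2]{ACNP} at infinity reads
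\begin{equation}\label{meansN}
\Bigl\langle\prod_i\tr H^{k_i}\Bigr\rangle_g^{\rm conn}=\sum_{P_1,\dots,P_s\ge1}N_{g,s}(P)\prod_iP_i\,c_{k_i}(P_i).
\end{equation}

We quote \cite[Theorem 2]{ACNP} in the normalisation of \cite{CLPS}. Put
\begin{equation}\label{fw}
f_{2a}=\frac{e_0}{(a!)^2},\qquad f_{2a+1}=\frac{e_1}{a!\,(a+1)!},\qquad w_k(\psi)=k!\sum_{j=0}^{k-1}f_j\,\psi^{k-1-j}.
\end{equation}
The $f_j$ form the first column of the $S$-matrix of \cite{CLPS}. We extend every CohFT linearly over the $\psi$-classes.

\begin{theorem}[\cite{ACNP,DNOPS,CLPS}]\label{th:ACNP}
For $k_1,\dots,k_s\ge1$,
\[
\Bigl\langle\prod_i\tr H^{k_i}\Bigr\rangle_g^{\rm conn}=\int_{\Mb_{g,s}}I_{g,s}\bigl(w_{k_1}(\psi_1)\otimes\dots\otimes w_{k_s}(\psi_s)\bigr).
\]
\end{theorem}

To restate this for the discrete volumes, define $v_P\in V[\psi]$ for $P\in\bZ$ by
\begin{equation}\label{vP}
v_0=e_1,\qquad v_1=e_0,\qquad v_{P+1}=v_{P-1}+P\psi\,v_P .
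\end{equation}

\begin{lemma}\label{lm:v}
On each parity class, the coefficient of $\psi^k$ in $v_P$ is a polynomial in $P^2$ of degree at most $k$. For all $P\in\bZ^s$,
\begin{equation}\label{Nanc}
N_{g,s}(P)=\int_{\Mb_{g,s}}I_{g,s}\bigl(v_{P_1}(\psi_1)\otimes\dots\otimes v_{P_s}(\psi_s)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients satisfy $v^{(k)}_{P+1}-v^{(k)}_{P-1}=Pv_P^{(k-1)}$, so by induction $v_P^{(k)}$ is a polynomial of degree at most $2k$ on each parity class. Since $v_{-1}=v_1$ and the recursion is invariant under $P\mapsto-P$, we have $v_{-P}=v_P$.

Put $\tilde w_k=\sum_{P\ge1}Pc_k(P)v_P$. Differentiating $(z+z^{-1})^{k+1}$ gives $Pc_{k+1}(P)=(k+1)\bigl(c_k(P-1)-c_k(P+1)\bigr)$. Therefore
\[
\frac{\tilde w_{k+1}}{k+1}=\sum_{P\ge1}c_k(P)(v_{P+1}-v_{P-1})+c_k(0)v_1+c_k(1)v_0=\psi\,\tilde w_k+k!\,f_k .
\]
The $w_k$ obey the same recursion and $w_1=\tilde w_1=e_0$, so $w_k=\tilde w_k$. The system (\ref{meansN}) is triangular with nonzero diagonal. Comparing it with Theorem~\ref{th:ACNP} proves (\ref{Nanc}) for positive $P_i$. Both sides are quasi-polynomials, so they agree on $\bZ^s$.
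\end{proof}

\section{Stable quotients on families of nodal curves}\label{s:quot}

\subsection{The moduli space and its virtual class}

Let $\cC\to B$ be a family of connected nodal curves of genus $g$ over a smooth Deligne--Mumford stack. Let $E$ be a rank two bundle on $\cC$, and let $\Sigma$ be a finite set of disjoint sections in the smooth locus, which we call \emph{relative points}.

An \emph{expansion} $\rho:C\to\cC_b$ of a fibre is obtained by inserting chains of rational curves at some nodes and at some relative points. In the second case the relative point moves to the far end of the chain. A \emph{stable quotient} of degree $m\in\bZ$ consists of an expansion, a line bundle $L$ of degree $m$ on $C$, and a section $\sigma\in H^0(C,L\otimes\rho^*E)$ such that
\begin{itemize}
\item $\sigma$ has finitely many zeros, none of them a node or a relative point;
\item $L$ has positive degree on every inserted component.
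\end{itemize}
The quotient in question is $\rho^*E/L^{-1}$. We write $\nu:Q^m_\Sigma(E)\to B$ for the moduli stack, and we omit $\Sigma$ when it is empty.

\begin{proposition}\label{pr:proper}
$Q^m_\Sigma(E)$ is a Deligne--Mumford stack, proper over $B$.
\end{proposition}

\begin{proof}
The statement is local on $B$. We may therefore embed $\cC$ in $B\times\bP^M$, and $E$ as a subbundle in $\cO(a)^{\oplus(N+1)}$. A stable quotient then defines a quasimap to $\bP^M\times\bP^N$, marked by $\Sigma$, with line bundles $\rho^*\cO(1)$ and $L'=L\otimes\rho^*\cO(a)$.

Take an integer $K>\deg L'$, the polarisation $(3K,1)$ and $\epsilon=1/K$. For these parameters, $\epsilon$-stability of a prestable quasimap says two things. The first factor has no base points. On each component contracted by the first factor, the log canonical bundle has nonnegative degree, and $L'$ has positive degree if that degree is zero. By \cite[Theorem 7.1.6]{CKM} such quasimaps form a proper Deligne--Mumford stack $X$.

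Inside $B\times X$ impose the closed conditions that the first factor $\rho$ maps $C$ to $\cC_b$, respecting $\Sigma$, and that the second takes values in $E$. In this closed substack, $Q^m_\Sigma(E)$ is the open locus where $R\rho_*\cO_C=\cO_{\cC_b}$. Indeed, this condition says that $\rho$ only contracts rational trees, and stability forces these trees to be chains at nodes or relative points.

It remains to see that this locus is closed under specialisation. Consider a family over a discrete valuation ring whose generic member is an expansion. On the special fibre $\rho$ has degree one over each component, so $\cO_\cC\to\rho_*\cO_C$ is an isomorphism outside finitely many points. It is then an isomorphism, because the surface $\cC$ is Cohen--Macaulay and $\rho_*\cO_C$ is flat over the ring. Thus $\rho$ has connected fibres. The two special curves have the same genus, so the contracted subcurves are rational trees.
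\end{proof}

Let $\fE\to B$ be the stack of expansions. Locally on $B$ we can add sections to make $(\cC,\Sigma)$ stable, and then $\fE$ is open in $B\times_{\Mb_{g,n}}\mathfrak M_{g,n}$, where $\mathfrak M_{g,n}$ is the stack of prestable curves. So $\fE$ is flat over $B$ of relative dimension zero \cite{Beh}. If a node with smoothing parameter $t$ is replaced by a chain with $\ell$ nodes, the local equation of $\fE$ is $t=t_1\cdots t_\ell$.

The stack $Q_\Sigma^m(E)$ is open in the relative Quot scheme over $\fE$. Let $\varpi$ be the projection of its universal expanded curve, and put
\[
\cT=\operatorname{coker}\bigl(\sigma:\cO\to L\otimes\rho^*E\bigr).
\]
As in \cite[Theorem 2]{MOP}, $(R\varpi_*\cT)^\vee$ is a perfect obstruction theory relative to $\fE$. The virtual class $[Q^m_\Sigma(E)]^\vir$ is the virtual pull-back of $[\fE]$ \cite{BF,Mano}. By Riemann--Roch its dimension is
\begin{equation}\label{vdim}
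\dim B+2m+\deg E+1-g .
\end{equation}

We use the standard properties of virtual pull-backs \cite[Sec.~4]{Mano}, \cite{HW}: they commute with Gysin maps and with proper push-forward, and they compose for compatible obstruction theories. In particular, as $\fE\to B$ is flat, the virtual class commutes with base change between smooth stacks.

Let $x$ be a section in the smooth locus which either belongs to $\Sigma$ or is disjoint from it. We put $h_x=c_1(L|_x)$. If $x\in\Sigma$, then $\sigma(x)$ defines a map $\ev_x$ to the bundle $\bP(E|_x)$ of lines. If moreover $E|_x$ is trivialised, then $\ev_x$ maps to $\bP^1$ and $\ev_x^*\pt=h_x$.

\subsection{Splitting a node}

Suppose that $\cC$ is obtained from $\widetilde\cC$ by gluing two sections $r',r''$ into a node $r$. Let $\widetilde Q$ be the space of stable quotients of total degree $m$ on $\widetilde\cC$, with relative points $\Sigma\cup\{r',r''\}$. If $\widetilde\cC$ is disconnected, this is a finite union of fibre products over $B$. Let $\delta$ be the diagonal of $\bP(E|_r)\times_B\bP(E|_r)$.

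\begin{lemma}\label{lm:split}
Gluing defines a finite map $\mathrm{gl}$ from the locus $\{\ev_{r'}=\ev_{r''}\}\subset\widetilde Q$ to $Q^m_\Sigma(E)$, and
$\mathrm{gl}_*\delta^![\widetilde Q]^\vir=[Q^m_\Sigma(E)]^\vir$.
\end{lemma}

\begin{proof}
We follow \cite{Beh}. The stack $\widetilde\fE$ of expansions of $\widetilde\cC$ parametrises expansions of $\cC$ with a chosen node above $r$. Locally, $\widetilde\fE\to\fE$ is the map $\bigsqcup_j\{t_j=0\}\to\{t_1\cdots t_\ell=0\}$, so it is finite of degree one. Hence the virtual class of $Q^m_\Sigma(E)\times_\fE\widetilde\fE$ pushes forward to $[Q^m_\Sigma(E)]^\vir$.

This fibre product is the locus $\{\ev_{r'}=\ev_{r''}\}$, because on that locus exactly one identification of $L|_{r'}$ with $L|_{r''}$ makes $\sigma$ descend. Let $n$ be the normalisation of the chosen node. In the exact sequence
\[
0\to\cT\to n_*\widetilde\cT\to\cT|_r\to0
\]
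the last term is the pull-back of the vertical tangent bundle of $\bP(E|_r)$, which is the normal bundle of $\delta$. The obstruction theories are therefore compatible, and the virtual class of the fibre product is $\delta^![\widetilde Q]^\vir$.
\end{proof}

\subsection{Hecke modifications and relative points}

In this subsection $x$ is a section in the smooth locus, disjoint from $\Sigma$. Replacing $L$ by $L(x)$ gives an isomorphism
\begin{equation}\label{shift}
Q_\Sigma^m(E)\cong Q_\Sigma^{m+1}(E(-x)),
\end{equation}
which preserves $\cT$ and hence the virtual class.

\begin{lemma}\label{lm:hecke}
Let $\Lambda$ be a line bundle quotient of $E|_x$, and let $E'$ be the kernel of $E\to x_*\Lambda$. There is a closed embedding $i:Q^m_\Sigma(E')\to Q^m_\Sigma(E)$, and
\[
i_*[Q^m_\Sigma(E')]^\vir=\bigl(h_x+c_1(\Lambda)\bigr)\cap[Q^m_\Sigma(E)]^\vir .
\]
\end{lemma}

\begin{proof}
Every expansion is an isomorphism near $x$, and $E'=E$ away from $x$. The stability conditions for $E'$ and $E$ therefore agree, and $Q^m_\Sigma(E')$ is the zero locus of the section of $L|_x\otimes\Lambda$ induced by $\sigma(x)$. On this locus there is an exact sequence $0\to\cT'\to\cT\to x_*(L|_x\otimes\Lambda)\to0$. Its derived push-forward is the compatibility of the two obstruction theories with the zero section of $L|_x\otimes\Lambda$.
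\end{proof}

Gluing requires relative points, while Hecke modifications require points that are not relative. The next lemma lets us pass between the two.

\begin{lemma}\label{lm:rel}
Suppose that $E|_x$ is trivial. Let $\alpha$ be a monomial in classes $h_y$ of sections $y$ disjoint from $x$. For $j=0,1$,
\[
\nu_*\bigl(\alpha h_x^j\cap[Q^m_\Sigma(E)]^\vir\bigr)=\nu_*\bigl(\alpha h_x^j\cap[Q^m_{\Sigma\cup\{x\}}(E)]^\vir\bigr)\quad\text{in }A^*(B).
\]
\end{lemma}

\begin{proof}
Blow up $x\times\{0\}$ in $\cC\times\mathbb A^1$, pull back $E$, and replace $x$ by the proper transform $x'$ of $x\times\mathbb A^1$. For this family the left-hand side is a class on $B\times\mathbb A^1$, so its restrictions to $B\times\{1\}$ and $B\times\{0\}$ agree.

Over $B\times\{0\}$ the family is the union of $\cC$ and a $\bP^1$-bundle $\mathcal R$, with $x\subset\cC$ glued to a section $r$ of $\mathcal R$. The section $x'$ lies on $\mathcal R$, and the bundle is trivial there. Let $Q^a_{\mathcal R}$ be the space of degree $a$ stable quotients of $\cO^{\oplus2}$ on $\mathcal R$, relative to $r$, and put
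\[
\kappa_a=(\nu,\ev_r)_*\bigl(h_{x'}^j\cap[Q^a_{\mathcal R}]^\vir\bigr)\in A^*(B\times\bP^1).
\]
By Lemma~\ref{lm:split}, the restriction to $B\times\{0\}$ is
\[
\sum_{a\ge0}\nu_*\bigl(\alpha\cdot(\nu,\ev_x)^*\kappa_a\cap[Q^{m-a}_{\Sigma\cup\{x\}}(E)]^\vir\bigr).
\]
By (\ref{vdim}), $\kappa_a$ has codimension $j-2a$, so it vanishes for $a\ge1$. Finally $Q^0_{\mathcal R}=B\times\bP^1$ is unobstructed and $\kappa_0=\pt^j$.
\end{proof}

\section{Cohomological field theory from stable quotients}\label{s:main}

\subsection{The main results}

We now take $B=\Mb_{g,s}$ and its universal curve. The residue trivialises $E_0=\cO\oplus\wl$ at each marked point. Put $Q^m_{g,s}=Q^m_{\{p_1,\dots,p_s\}}(E_0)$ and
\[
\Omega^m_{g,s}(\gamma_1\otimes\dots\otimes\gamma_s)=\nu_*\Bigl(\prod_i\ev_i^*\gamma_i\cap[Q^m_{g,s}]^\vir\Bigr),\qquad \Omega_{g,s}=\sum_{m\in\bZ}\Omega^m_{g,s}.
\]
For $P\in\bZ^s$ we use the spaces without relative points and put
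\[
\sN^m_{g,s}(P)=\nu_*[Q^m(E_P)]^\vir,\qquad \sN_{g,s}(P)=\sum_{m\in\bZ}\sN^m_{g,s}(P).
\]
By (\ref{vdim}), for $\gamma$ with $b$ factors $e_1$ and $s-b$ factors $e_0$,
\begin{equation}\label{codim}
\operatorname{codim}\Omega^m_{g,s}(\gamma)=1-g-b-2m,\qquad \operatorname{codim}\sN^m_{g,s}(P)=|P|-s+1-g-2m .
\end{equation}
So both sums are finite, and they are the decompositions by codimension.

\begin{theorem}\label{th:cohft}
The classes $\Omega_{g,s}$ satisfy the CohFT axioms and (\ref{three})--(\ref{homog}) in the Chow ring. In cohomology, $\Omega_{g,s}=I_{g,s}$ for all $g$ and $s$.
\end{theorem}

\begin{theorem}\label{th:volumes}
For every $P\in\bZ^s$,
\begin{equation}\label{cycle}
\sN_{g,s}(P)=\Omega_{g,s}\bigl(v_{P_1}(\psi_1)\otimes\dots\otimes v_{P_s}(\psi_s)\bigr)\quad\text{in }A^*(\Mb_{g,s}).
\end{equation}
Consequently $N_{g,s}(P)=\int_{\Mb_{g,s}}\sN_{g,s}(P)$ for $s\ge1$. For even $|P|$ this is formula (\ref{intro}), and for odd $|P|$ both sides vanish.
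\end{theorem}

Together with Lemma~\ref{lm:v}, this extends the quasi-polynomiality of the discrete volumes from numbers to cycles.

\begin{corollary}
On each coset of $2\bZ^s$, the component of $\sN_{g,s}(P)$ in $A^c(\Mb_{g,s})$ is a polynomial in $P_1^2,\dots,P_s^2$ of degree at most $c$.
\end{corollary}

\subsection{Forgetting a point}

Over $\Mb_{g,s+1}$ put $x=p_{s+1}$, $\Sigma=\{p_1,\dots,p_s\}$ and $\alpha=\prod_{i\le s}\ev_i^*\gamma_i$. The bundle
\[
E^\flat=\cO\oplus\wl(-x)
\]
is the pull-back of $E_0$ from the universal curve over $\Mb_{g,s}$.

\begin{lemma}\label{lm:forget}
We have
\[
\nu_*\bigl(\alpha\cap[Q^m_\Sigma(E^\flat)]^\vir\bigr)=\pi^*\Omega^m_{g,s}(\gamma),\qquad
\pi_*\nu_*\bigl(\alpha h_x\cap[Q^m_\Sigma(E^\flat)]^\vir\bigr)=m\,\Omega^m_{g,s}(\gamma).
\]
\end{lemma}

\begin{proof}
We first identify $Q^m_\Sigma(E^\flat)$ with the universal expanded curve $\varpi:U\to Q^m_{g,s}$. A point of $U$ is a stable quotient together with a point $x$ of its curve. If $x$ is a node or some $p_i$, we insert a rational component carrying $x$ and pull back $L$ and $\sigma$. The result lies in $Q^m_\Sigma(E^\flat)$. Here it matters that $x\notin\Sigma$, so that $\sigma$ may vanish at $x$.

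Conversely, take a point of $Q^m_\Sigma(E^\flat)$ and let $Z$ be the component containing $x$. No chain is inserted at $x$, so forgetting $x$ can affect stability only if $Z$ is rational with exactly two other special points. In that case $E^\flat$ is trivial on $Z$, so $\deg L|_Z\ge0$. If the degree is positive, $Z$ becomes an inserted component. If it is zero, $\sigma$ is constant and nonzero on $Z$, and we contract $Z$. These are the usual stabilisation and contraction operations, which are inverse to each other in families.

The universal curve over the stack of expansions for $\Mb_{g,s}$ is \'etale over the stack of expansions for $(\Mb_{g,s+1},\Sigma)$ \cite{Beh}. The complex $R\varpi_*\cT$ is unchanged by the contraction. Hence $[Q^m_\Sigma(E^\flat)]^\vir=\varpi^*[Q^m_{g,s}]^\vir$.

The map $U\to Q^m_{g,s}\times_{\Mb_{g,s}}\Mb_{g,s+1}$ is $\rho$. It has degree one over every component of every fibre, so it carries flat pull-backs from $Q^m_{g,s}$ to flat pull-backs. This gives the first formula. The second holds because $L|_x$ is the universal line bundle on $U$, of degree $m$ on the fibres of $\varpi$.
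\end{proof}

\subsection{Proof of Theorem~\ref{th:cohft}}

\emph{The axioms.} Equivariance is clear. Pull the universal curve back along a gluing map and normalise the node. The bundle $E_0$ becomes the bundle $E_0$ of the normalised family. The two residue trivialisations of $\wl$ at the node differ by a sign, so $\delta$ becomes the graph of an automorphism of $\bP^1$. Its class is $e_0\otimes e_1+e_1\otimes e_0$. Base change and Lemma~\ref{lm:split}, summed over $m$, give both gluing axioms.

\emph{Three points.} By Lemma~\ref{lm:rel} we may compute $\Omega_{0,3}$ without relative points. Here $E_0=\cO\oplus\cO(1)$ on $\bP^1$. The space $Q^m(E_0)$ is empty for $m<-1$. For $m\ge-1$ it is the unobstructed projective space
\[
\bP\bigl(H^0(\cO(m))\oplus H^0(\cO(m+1))\bigr)=\bP^{2m+2},
\]
and each $h_{p_i}$ is the hyperplane class. So $\Omega_{0,3}(\gamma)$ is $1$ if the number of factors $e_0$ is even and $0$ otherwise. This is (\ref{three}).

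\emph{The unit.} By Lemma~\ref{lm:rel}, $\Omega^m_{g,s+1}$ may be computed on $Q^m_\Sigma(E_0)$, where the last point $x$ is not relative. The bundle $E^\flat$ is the modification of $E_0$ along the trivial quotient $\wl|_x$. Lemmas~\ref{lm:hecke} and~\ref{lm:forget} give
\[
\Omega^m_{g,s+1}(\gamma\otimes e_0)=\nu_*\bigl(\alpha h_x\cap[Q^m_\Sigma(E_0)]^\vir\bigr)=\nu_*\bigl(\alpha\cap[Q^m_\Sigma(E^\flat)]^\vir\bigr)=\pi^*\Omega^m_{g,s}(\gamma).
\]

\emph{Homogeneity.} The bundle $E_0(-x)=\cO(-x)\oplus\wl(-x)$ is the modification of $E^\flat$ along the quotient $\cO|_x$. By (\ref{shift}) and Lemma~\ref{lm:hecke},
\[
\Omega^{m-1}_{g,s+1}(\gamma\otimes e_1)=\nu_*\bigl(\alpha\cap[Q^m_\Sigma(E_0(-x))]^\vir\bigr)=\nu_*\bigl(\alpha h_x\cap[Q^m_\Sigma(E^\flat)]^\vir\bigr).
\]
Lemma~\ref{lm:forget} now gives
\[
\pi_*\Omega^{m-1}_{g,s+1}(\gamma\otimes e_1)=m\,\Omega^m_{g,s}(\gamma).
\]
By (\ref{codim}), the operator $\frac12(1-g-b-\deg)$ acts on $\Omega^m_{g,s}(\gamma)$ as multiplication by $m$. Summing over $m$ gives (\ref{homog}).

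The characterisation following Theorem~\ref{th:teleman} shows that $\Omega=I$ in cohomology. \qed

\subsection{Proof of Theorem~\ref{th:volumes}}

Fix $i$, and write $P^\pm$ for $P$ with $P_i$ replaced by $P_i\pm1$. The two summands of $E_P|_{p_i}$ have first Chern classes $0$ and $P_i\psi_i$. Modifying $E_P$ along the first gives $E_{P^-}(-p_i)$, and modifying it along the second gives $E_{P^+}$. By Lemma~\ref{lm:hecke} and (\ref{shift}),
\begin{align}
\sN^{m-1}_{g,s}(P^-)&=\nu_*\bigl(h_{p_i}\cap[Q^m(E_P)]^\vir\bigr),\nonumber\\
\sN^{m}_{g,s}(P^+)&=\nu_*\bigl((h_{p_i}+P_i\psi_i)\cap[Q^m(E_P)]^\vir\bigr).\nonumber
\end{align}
Subtracting and summing over $m$, we obtain
\begin{equation}\label{rec}
\sN_{g,s}(P^+)=\sN_{g,s}(P^-)+P_i\psi_i\,\sN_{g,s}(P).
\end{equation}
By (\ref{vP}), the right-hand side of (\ref{cycle}) satisfies the same recursion in each variable. It is therefore enough to prove (\ref{cycle}) for $P\in\{0,1\}^s$. For such $P$, Lemma~\ref{lm:hecke} gives
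\[
\sN^m_{g,s}(P)=\nu_*\Bigl(\prod_ih_{p_i}^{P_i}\cap[Q^m(E_0)]^\vir\Bigr).
\]
We make the marked points relative one at a time, using Lemma~\ref{lm:rel}. The class becomes $\Omega^m_{g,s}(v_{P_1}\otimes\dots\otimes v_{P_s})$, since $v_0=1$ and $v_1=\pt$. This proves (\ref{cycle}).

Theorem~\ref{th:cohft} and (\ref{Nanc}) now give $N_{g,s}(P)=\int\sN_{g,s}(P)$. By (\ref{codim}), only $m=\frac12|P|-(2g-2+s)$ contributes to the integral. \qed

\begin{remark}
If $|P|-s+1-g$ is even, then $\sN_{g,s}(P)$ has a term of codimension zero. By (\ref{three}) and gluing it equals $2^g$, which is the known virtual number of maximal line subbundles of a rank two bundle on a fixed curve \cite{Gil}. The discrete volumes are the analogous counts when the curve is allowed to vary.
\end{remark}

\subsection{The Euler characteristic}

In \cite[Sec.~4.8]{ACNP}, homogeneity accounts for the equality $\int I_{g,s}(e_1^{\otimes s})=\chi(\M_{g,s})$ up to a factor depending on $g$, and this factor is fixed by counting lattice points. Our construction explains the equality directly.

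\begin{proposition}\label{pr:euler}
For $m=-(2g-2+s)$ we have $Q^m(E_0)=\Mb_{g,s}$, and the virtual class is the top Chern class of the logarithmic tangent bundle $T\Mb_{g,s}(-\log\partial\Mb_{g,s})$.
\end{proposition}

\begin{proof}
Write $\sigma=(\sigma_1,\sigma_2)$. On each component $Z$ of $C$ one of the two sections is nonzero, so $\deg L|_Z\ge-\deg\rho^*\wl|_Z$. The value of $m$ forces equality for every $Z$. Hence no component is inserted and $L$ is negative on every component. It follows, also in families, that $\sigma_1=0$ and that $\sigma_2$ trivialises $L\otimes\wl$. So $Q^m(E_0)=\Mb_{g,s}$ and $\cT=\wl^{-1}$. The obstruction bundle $R^1\varpi_*\wl^{-1}$ is Serre dual to $\varpi_*\bigl(\omega^{\otimes2}(\sum p_i)\bigr)$, which is the logarithmic cotangent bundle.
\end{proof}

The degree of this class is $\chi(\M_{g,s})$ by the logarithmic Gauss--Bonnet formula \cite{CMZ}. The Chern class formula of \cite{GLN} is thus the case $P=0$ of (\ref{intro}).

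\subsection{Examples}

We compute two cases of (\ref{intro}) from the definition, without using Theorems~\ref{th:teleman} and~\ref{th:ACNP}.

\begin{example}
Let $(g,s)=(0,3)$ and $|P|=2d>0$. Then $E_P=\cO\oplus\cO(1-2d)$ and $m=d-1$. The moduli space is $\bP H^0(\cO(d-1))=\bP^{d-1}$, with obstruction bundle $H^1(\cO(-d))\otimes\cO(1)=\cO(1)^{\oplus(d-1)}$. The virtual degree is $1=N_{0,3}(P)$.
\end{example}

\begin{example}
Let $(g,s)=(1,1)$ and $P=4$, so that $E_P=\cO\oplus\omega(-3p)$ and $m=1$. On the component carrying $p$, the section $\sigma_2$ vanishes for degree reasons, so $L$ has nonnegative degree there. Hence there is at most one inserted component. On it $\sigma_2$ is a section of $\cO(1)$ vanishing at both nodes. Thus $\sigma_2=0$ and $L=\cO(y)$ for a point $y$, and the moduli space is the universal curve over $\Mb_{1,1}$.

The obstruction bundle is dual to $F=\varpi_*\cO(3p-y)$. If $D$ is the divisor $\{y=p\}$, there is an exact sequence
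\[
0\to F\to\varpi_*\cO(3p)\to\cO(3D)\to0 .
\]
Filtering by the order of the pole gives $c(\varpi_*\cO(3p))=(1-2\psi)(1-3\psi)=1-5\psi$, where $\psi$ is pulled back from $\Mb_{1,1}$. Since $\int\psi D=-\int D^2=\frac1{24}$,
\[
\int c_2(F)=\int(15\psi D+9D^2)=\frac14 .
\]
This is the value at $P=4$ of $N_{1,1}(P)=(P^2-4)/48$.
\end{example}

\section{Descendant invariants and Gaussian means}\label{s:means}

Let $\Psi_i$ be the first Chern class, on $Q^m_{g,s}$, of the cotangent line to the expanded curve at $p_i$.

\begin{theorem}\label{th:means}
Let $k_1,\dots,k_s\ge1$ have even sum, and put $m=\frac12\sum k_i-(2g-2+s)$. Then
\[
\Bigl\langle\prod_{i=1}^s\frac{\tr H^{k_i}}{k_i!}\Bigr\rangle_g^{\rm conn}=\int_{[Q^m_{g,s}]^\vir}\prod_{i=1}^s\Psi_i^{k_i-1}\,\ev_i^*\pt .
\]
\end{theorem}

By Euler's formula, the degree $m$ is the number of faces of the fatgraphs being counted.

\begin{proof}
We compare descendants with ancestors by the method of \cite{KM}. On $\fE$ we have $\Psi_i=\psi_i+D_i$, where $D_i$ is the divisor on which a chain is inserted at $p_i$. Therefore
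\[
\Psi_i^{k}=\psi_i^{k}+\sum_{j=1}^{k}\psi_i^{k-j}\,\Psi_i^{j-1}D_i .
\]
The local equation of $D_i$ is $t_1\cdots t_\ell=0$, and its normalisation chooses a node of the chain. The bundle $\rho^*E_0$ is trivial on the chain, so the part of the curve beyond this node is a point of the space $\overline Q_{0,2}(\bP^1,a)$ of \cite{MOP} for some $a\ge1$. The proof of Lemma~\ref{lm:split}, applied to this node, gives
\[
D_i\cap[Q^m_{g,s}]^\vir=\sum_{a\ge1}\mathrm{gl}_*\delta^!\bigl([Q^{m-a}_{g,s}]^\vir\times[\overline Q_{0,2}(\bP^1,a)]^\vir\bigr).
\]
Here $\Psi_i$ and $\ev_i$ come from the second factor. The class $\psi_i$ and all classes at the other marked points come from the first. After summation over $m$, we may thus replace the insertion $\Psi_i^k\ev_i^*\pt$ by $\sum_{j=0}^k\psi_i^{k-j}\ev_i^*f'_j$, where $f'_0=\pt$ and
\[
f'_j=\sum_{a\ge1}\ev_{2*}\bigl(\Psi_1^{j-1}\ev_1^*\pt\cap[\overline Q_{0,2}(\bP^1,a)]^\vir\bigr),\qquad j\ge1 .
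\]

The descendant invariants of $\overline Q_{0,2}(\bP^1,a)$ equal the Gromov--Witten invariants of $\bP^1$ \cite[Theorems 3 and 4]{MOP}. The genus zero, degree $a$ one-point invariant is $\langle\tau_{2a-2}\pt\rangle_a=1/(a!)^2$ \cite{OP}. The string and divisor equations then give
\[
\langle\tau_{2a-1}\pt\;\tau_0(1)\rangle_a=\frac1{(a!)^2},\qquad \langle\tau_{2a-2}\pt\;\tau_0\pt\rangle_a=\frac1{a!\,(a-1)!}.
\]
All other pairings of the $f_j'$ with $1$ and $\pt$ vanish by dimension. Hence $f'_j=f_j$, with $f_j$ as in (\ref{fw}).

Making this replacement at each marked point, we obtain
\[
\sum_m\int_{[Q^m_{g,s}]^\vir}\prod_ik_i!\,\Psi_i^{k_i-1}\ev_i^*\pt=\int_{\Mb_{g,s}}\Omega_{g,s}\bigl(w_{k_1}(\psi_1)\otimes\dots\otimes w_{k_s}(\psi_s)\bigr).
\]
The virtual dimension of $Q^m_{g,s}$ is $2(m+2g-2+s)$, so only the stated $m$ contributes on the left. By Theorems~\ref{th:cohft} and~\ref{th:ACNP}, the right-hand side is $\langle\prod_i\tr H^{k_i}\rangle^{\rm conn}_g$.
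\end{proof}

\subsection*{Conclusion}

Stable quotients of $\cO\oplus\cO$ give the Gromov--Witten theory of $\bP^1$ \cite{MOP}, and we have shown that those of $\cO\oplus\wl$ give the Gaussian matrix model. The two Frobenius manifolds are related by a Legendre-type transformation (see \cite{CLPS}), which is therefore realised in all genera by twisting one summand with $\wl$. Our proof of (\ref{intro}) passes through Teleman's theorem. It remains open to find a degeneration of $Q^m(E_P)$ in which the individual fatgraphs appear.

\end{document}
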